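\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newtheoremstyle{par}{\baselineskip}{\topsep}{}{0pt}{}{.}{5pt}{}
\theoremstyle{par}
\newtheorem{say}[teo]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\La}{\Lambda}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sieg}{\mathfrak{H}_g}
\newcommand{\ag}{\mathsf{A}_g}
\newcommand{\mg}{\mathsf{M}_g}
\newcommand{\tor}{\mathsf{T}_g}
\newcommand{\jac}{\mathsf{T}^0_g}
\newcommand{\zg}{\mathsf{Z}}
\newcommand{\sg}{\mathsf{S}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\datum}{(\mm,G,\theta)}

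\begin{document}

\title[Shimura varieties from Galois coverings]{Shimura varieties from
Galois coverings: a short proof of the numerical criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frediani, Ghigi and Penegini proved that the Jacobians of a family of
$G$--coverings $C\to\PP^1$ with $r$ branch points are dense in a special
subvariety of PEL type of $\ag$ whenever $\dim (S^2H^0(C,K_C))^G=r-3$.
We deduce this from one local computation in linear algebra and from
Baire's theorem. The proof treats each Jacobian separately. It uses
neither Mumford--Tate groups nor the geometry of symmetric spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\begin{say}
We work over $\C$. Let $j\colon\mg\to\ag$ be the Torelli morphism, which
sends a smooth curve of genus $g$ to its principally polarized Jacobian.
Write $\jac$ for its image and $\tor$ for the closure of $\jac$ in $\ag$.
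The problem of Coleman and Oort concerns the special, or Shimura,
subvarieties of $\ag$ that lie in $\tor$ and meet $\jac$, see
\cite[\S 4]{MO}. In low genus the main source of such subvarieties is
provided by Galois coverings of the line.
\end{say}

\begin{say}
A family of these coverings is specified by a datum $\datum$, which
records the ramification indices $\mm=(m_1,\dots,m_r)$, the group and the
monodromy (see \S\ref{sec-cover}). The Jacobians of its members form a
subset of $\ag$, whose closure is denoted $\zg\datum$. For a member $C$
put
\[
N:=\dim\bigl(S^2H^0(C,K_C)\bigr)^G .
\]
The aim of this note is a simpler proof of the following result of
Frediani, Ghigi and Penegini \cite[Theorems 1.4 and 3.9]{FGP}.
\end{say}

\begin{teo}[see Theorem \ref{criterion}]\label{main}
If a datum $\datum$ satisfies
\begin{equation}\label{star}\tag{$\ast$}
N=r-3,
\end{equation}
then $\zg\datum\subseteq\ag$ is a special subvariety of PEL type. It lies
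in $\tor$ and it meets $\jac$.
\end{teo}

The data satisfying \eqref{star} have been enumerated by computer, in
\cite{FGP} up to genus $9$ and in \cite{CGP} up to genus $100$. These
enumerations are not reconsidered here.

\begin{say}\label{history}
The idea of comparing the dimension of a family with that of a PEL
subvariety is older than Theorem \ref{main}. It is behind the cyclic and
abelian examples in \cite{Shimura,dJN,Moonen,MO,MZ}, and we use it too.
For an arbitrary group, Colombo, Frediani and Ghigi
\cite[Prop.~5.4]{CFG} showed that \eqref{star} makes $\zg\datum$ totally
geodesic. The argument closest to ours is the one in \cite[\S 3]{FGP}.
Before comparing dimensions, it constructs the PEL subvariety in four
steps.
\begin{enumerate}
\item The universal family over a Teichm\"uller space is used to place all
the Jacobians in the fixed locus $\sieg^G$ of a single action of $G$ on
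the Siegel space.
\item The exponential map of a symmetric space of noncompact type is used
to show that $\sieg^G$ is smooth and connected.
\item The generic Mumford--Tate group on $\sieg^G$ is used to find a point
whose endomorphisms persist on all of $\sieg^G$.
\item The image of $\sieg^G$ in $\ag$ is identified with the PEL subvariety
attached to that point.
\end{enumerate}
The later treatments known to us, such as \cite{FPP,Tamborini,CGP,ST},
follow this construction or quote it.
\end{say}

\begin{say}
Our observation is that the PEL subvariety does not have to be
constructed. Every Jacobian of the family lies on the PEL subvariety
defined by its own endomorphisms. These include $G$, so that subvariety
has dimension at most $N$. There are only countably many PEL subvarieties,
hence one of those just obtained contains the whole family, and
\eqref{star} forces equality.

Thus steps (1)--(4) are replaced by an upper bound for a dimension at one
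point (Lemma \ref{local}) and by Baire's theorem. Both tools are standard.
The bound is read off in the usual chart of the Lagrangian Grassmannian;
the same linear equations occur, in Lie algebra form, in
\cite[\S 3]{Tamborini}. The use of countability is familiar from
Noether--Lefschetz theory, and it is also one of the ingredients in the
construction of generic Mumford--Tate groups. The saving comes from
applying it directly to the family of Jacobians.
\end{say}

\begin{say}
The note is organized as follows.

In \S\ref{sec-cover} we describe the families and state the classical fact
about them that is needed, here as in \cite{FGP}.

In \S\ref{sec-special} we recall what a special subvariety of PEL type is
and prove Theorem \ref{main}.

The Appendix checks, for completeness, two background facts that are also
implicit in \cite{FGP}.
\end{say}

\section{Galois coverings of the line}\label{sec-cover}

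\begin{say}
Let $r\ge3$ and
$\Gamma_r:=\langle\gamma_1,\dots,\gamma_r\mid\gamma_1\cdots\gamma_r=1\rangle$.
A \emph{datum} $\datum$ consists of a finite group $G$, a surjective
homomorphism $\theta\colon\Gamma_r\to G$, and the list $\mm$ of the orders
$m_i\ge2$ of the elements $\theta(\gamma_i)$. Choose distinct points
$t_1,\dots,t_r\in\PP^1$ and identify $\Gamma_r$ with the fundamental group
of their complement by a standard system of loops. By Riemann's existence
theorem, $\theta$ defines a $G$--covering $C\to\PP^1$ branched at the
$t_i$. The curves obtained from all these choices are the \emph{members}
of the family.

All members have the same genus $g$, by the Riemann--Hurwitz formula, and
the same number $N$, by the Chevalley--Weil formula \cite{CW}. We assume
$g\ge1$, since $\mathsf{A}_0$ is a point. Let $\zg^0\subseteq\jac$ be the
set of Jacobians of the members and let $\zg=\zg\datum$ be its closure in
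$\ag$.
\end{say}

\begin{say}\label{family}
The following holds for every datum, whether or not it satisfies
\eqref{star}.

\smallskip
\emph{$\zg$ is an irreducible algebraic variety of dimension $r-3$, and
$\zg^0$ contains a nonempty Zariski open subset of $\zg$.}
\smallskip

Indeed, for $g\ge2$ the members form an irreducible algebraic subvariety
of $\mg$ of dimension $r-3$ \cite{GH}. The morphism $j$ is injective by
Torelli's theorem, and it sends this subvariety to a constructible set by
Chevalley's theorem. For $g=1$ see \ref{genus-one}.
\end{say}

\section{Special subvarieties}\label{sec-special}

\begin{say}\label{siegel}
Let $E$ be a unimodular alternating form on a lattice $\La$ of rank $2g$.
The points of the Siegel space $\sieg$ are the complex structures $J$ on
$\La_\R$ for which $E(x,Jy)$ is symmetric and positive definite. Such a
$J$ turns $\La_\R/\La$ into a principally polarized abelian variety $A_J$.
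The map $\pi\colon\sieg\to\ag$, $J\mapsto[A_J]$, is the quotient by the
properly discontinuous action of $\Sp(\La,E)$.

Put $F_J:=\ker(J+i)\subset\La_\C$, so that
$\La_\C=F_J\oplus\overline{F_J}$. The map $J\mapsto F_J$ identifies $\sieg$,
as a complex manifold, with an open subset of the Grassmannian of
Lagrangian subspaces of $\La_\C$. An endomorphism of $\La_\QQ$ commutes
with $J$ if and only if it preserves $F_J$, and in that case it also
preserves $\overline{F_J}$. These endomorphisms form the algebra
$\End_\QQ(A_J)$. Finally $T_0A_J=\La_\C/F_J$, so $E$ gives an isomorphism
\begin{equation}\label{forms}
F_J\cong H^0(A_J,\Omega^1),
\end{equation}
which is equivariant for the automorphisms of the polarized variety $A_J$.
\end{say}

\begin{say}\label{pel}
For $D\subseteq\End(\La_\QQ)$ consider the closed set
\[
\sieg(D):=\{J\in\sieg : D\subseteq\End_\QQ(A_J)\}.
\]
Given $J\in\sieg$, let $X_J$ be the connected component of
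$\sieg(\End_\QQ(A_J))$ through $J$, and put $\sg_J:=\pi(X_J)$. By
definition, the \emph{special subvarieties of PEL type} are the sets
$\sg_J$, see \cite[\S 3.9]{MO} and \cite[3.2]{FGP}. As the name indicates,
$\sg_J$ is a closed irreducible subvariety of $\ag$, and its dimension is
that of $X_J$. We need this only in the analytic sense, for which a direct
verification is given in \ref{closed}.
\end{say}

\begin{lemma}\label{local}
Every $\sieg(D)$ is a complex submanifold of $\sieg$. If $D$ contains a
finite subgroup $G$ of $\Sp(\La,E)$, then at each $J\in\sieg(D)$
\[
\dim_J\sieg(D)\le\dim\bigl(S^2H^0(A_J,\Omega^1)\bigr)^G .
\]
\end{lemma}

\begin{proof}
Let $J\in\sieg(D)$ and $F:=F_J$. The subspaces of $\La_\C$ near $F$ are the
graphs of the small linear maps $u\colon F\to\overline F$. Since $E$ pairs
$F$ and $\overline F$ perfectly, $u$ is determined by the bilinear form
$b_u(v,w):=E(v,uw)$ on $F$. The identity
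\[
E(v+uv,\,w+uw)=b_u(v,w)-b_u(w,v)
\]
shows that the graph is Lagrangian if and only if $b_u$ is symmetric. An
element $f\in D$ preserves $F$ and $\overline F$, so it preserves the graph
if and only if $fu=uf$. Hence in this chart $\sieg(D)$ is a neighbourhood
of $0$ in the vector space
\[
W:=\{u : b_u \text{ is symmetric and } fu=uf \text{ for all } f\in D\}.
\]
This proves the first assertion. For $u\in W$ and $f\in G$ we have
$b_u(fv,fw)=E(fv,fuw)=b_u(v,w)$. So $u\mapsto b_u$ embeds $W$ in
$((S^2F)^*)^G$. As $G$ is finite, this space has the same dimension as
$(S^2F)^G$. Now apply \eqref{forms}.
\end{proof}

\begin{teo}\label{criterion}
If $N=r-3$, then $\zg=\zg\datum$ is a special subvariety of PEL type, with
$\zg\subseteq\tor$ and $\zg\cap\jac\ne\emptyset$.
\end{teo}

\begin{proof}
The last two assertions hold because $\emptyset\ne\zg^0\subseteq\jac$.

Let $C$ be any member and write its Jacobian as $A_J$. The group $G$ acts
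on $A_J$ through a finite subgroup of $\Sp(\La,E)$ contained in
$\End_\QQ(A_J)$, and $H^0(A_J,\Omega^1)\cong H^0(C,K_C)$ as $G$--modules.
Lemma \ref{local} gives $\dim\sg_J\le N$. Thus $\zg^0$ is covered by PEL
subvarieties of dimension at most $N$.

There are only countably many PEL subvarieties: the finite dimensional
$\QQ$--vector space $\End(\La_\QQ)$ has countably many subspaces $D$, and
each manifold $\sieg(D)$ has countably many components. By \ref{family},
$\zg^0$ contains a nonempty open subset of $\zg$. So Baire's theorem, in
the classical topology, yields a PEL subvariety $\sg$ with $\dim\sg\le N$
that contains a nonempty open subset of $\zg$. Since $\zg$ is irreducible,
$\zg\subseteq\sg$. Since $\sg$ is irreducible and
\[
\dim\sg\le N=r-3=\dim\zg,
\]
we conclude that $\zg=\sg$.
\end{proof}

\begin{remark}
The actions of $G$ on different members were never compared. The same
proof therefore gives the following statement. \emph{Let
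$\zg\subseteq\ag$ be a closed irreducible subvariety. Suppose that each
polarized abelian variety $A$ in some nonempty open subset of $\zg$ has a
group of automorphisms $G_A$ with
$\dim(S^2H^0(A,\Omega^1))^{G_A}\le\dim\zg$. Then $\zg$ is a special
subvariety of PEL type.} This includes the criterion for coverings of
curves of positive genus \cite[Thm.~3.7]{FPP}. Since the special points of
$\ag$ are the CM points, the case $\dim\zg=0$ is the criterion for complex
multiplication in \cite[Cor.~3.10]{FGP}.
\end{remark}

\appendix
\section{}

\begin{say}\label{genus-one}
We check \ref{family} for $g=1$. The Riemann--Hurwitz formula reads
$\sum_i(1-1/m_i)=2$, so either $r=3$ or $\mm=(2,2,2,2)$. If $r=3$, the
covering is rigid and $\zg^0$ is a point. In the other case write a member
as $\C/L$. The generators $\theta(\gamma_i)$ are involutions with fixed
points, so they have the form $z\mapsto a_i-z$. They remain holomorphic
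when the translation invariant complex structure of the torus is deformed,
and the datum does not change. Hence every elliptic curve is a member, and
$\zg^0=\mathsf{A}_1$ has dimension $1=r-3$.
\end{say}

\begin{say}\label{closed}
Let $D\subseteq\End(\La_\QQ)$ be a subspace and let $X$ be a component of
the manifold $\sieg(D)$. We check that $\pi(X)$ is a closed irreducible
analytic subset of $\ag$ of dimension $\dim X$, as recalled in \ref{pel}.

Write $f^\dagger$ for the adjoint of $f$ with respect to $E$. The number
$\tr(ff^\dagger)$ is unchanged when $f$ is conjugated by an element of
$\Sp(\La,E)$. If $f$ commutes with $J\in\sieg$, so does $f^\dagger$, because
$J^\dagger=-J$. Then $f^\dagger$ is also the adjoint of $f$ for the scalar
product $E(x,Jy)$, and $\tr(ff^\dagger)=\|f\|_J^2$, where $\|\cdot\|_J$ is
the corresponding Hilbert--Schmidt norm.

Choose $f_1,\dots,f_k\in\End(\La)$ spanning $D$, and let $K\subset\sieg$ be
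compact. If $\gamma\in\Sp(\La,E)$ and $\gamma\cdot\sieg(D)$ contains a point
$J\in K$, then $\|\gamma f_i\gamma^{-1}\|_J^2=\tr(f_if_i^\dagger)$ for all
$i$. The norms $\|\cdot\|_J$ with $J\in K$ are uniformly equivalent, so
there are finitely many possibilities for the integral matrices
$\gamma f_i\gamma^{-1}$. These matrices determine $\gamma\cdot\sieg(D)$.
Therefore the distinct translates of the closed submanifold $\sieg(D)$ form
a locally finite family, and so do those of its component $X$. It follows
that $\pi^{-1}(\pi(X))$ is a closed analytic set of dimension $\dim X$. The
same holds for $\pi(X)$, since $\pi$ is locally the quotient by a finite
group. Finally $\pi(X)$ is irreducible, being a holomorphic image of a
connected manifold.
\end{say}

\end{document}
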